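\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{Order-Optimal Multi-Level Querying Policies for the Noisy 20 Questions Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A player estimates a uniform random variable from $N$ non-adaptive binary queries, each answered wrongly with probability $\epsilon$. The $\rho$-th moment of the estimation error decays exponentially in $N$, with an exponent that falls short of the Shannon limit, $\rho$ times capacity. We determine the shortfall up to an absolute constant factor for every $\epsilon$ and every $\rho$, both for arbitrary policies and for policies with any given number of levels of unequal error protection (UEP). For the mean squared error and $\epsilon\to0$, the optimal exponent is $2\ln2-\Theta(1/\Lambda)$, where $\Lambda=\ln(1/\epsilon)$. The known bounds placed the shortfall between the orders $\epsilon^{1/3}$ and $(\ln\Lambda)/\Lambda$. Quantization followed by the best possible channel code is not optimal: its shortfall is larger by a factor of order $\ln\Lambda$, and every further level of protection replaces this factor by its logarithm. Multi-level superposition coding attains the optimal order, and parity queries cannot.
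\end{abstract}

\section{Introduction}

In the noisy 20 questions game, a player tries to locate a target $X\sim\text{unif}[0,1]$ by asking an oracle $N$ questions of the form ``is $X$ in $Q_i$?'' The answers reach the player through a binary symmetric channel BSC($\epsilon$), $0<\epsilon<1/2$. The basic problem is to choose the questions so that the mean squared error (MSE), or more generally $\E|X-\hat X|^\rho$, decays as fast as possible.

Adaptive policies choose each question from the earlier answers and achieve exponential decay~\cite{BZ}. Non-adaptive policies fix all questions in advance. Their design is the problem known in communication theory as parameter modulation and estimation~\cite{Bur,Mer,WM}. The simplest non-adaptive policy with exponential decay is \emph{separation}: quantize $X$ and protect the index with a channel code. It treats all bits of $X$ alike, although an error in a leading bit costs far more than an error in a trailing one.

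This suggests using unequal error protection (UEP). Variani \emph{et al.}~\cite{Var} did so with repetition codes. Chung, Sadler, Zheng and Hero~\cite{CSZH} used two-level superposition codes, and asked whether more levels would reduce the error further. Their gain over random block coding holds at a prescribed quantization rate, and their exponent does not exceed that of separation at its best rate. In the other direction, Burnashev~\cite{Bur} proved that separation has the optimal MSE exponent on the Gaussian channel of unlimited bandwidth. For discrete channels, Merhav~\cite{Mer} showed that it is asymptotically optimal for very small and very large $\rho$. These works leave open whether UEP improves the optimal MSE exponent of the BSC at all, by how much, and with how many levels.

This paper answers these questions up to absolute constant factors. Let $C$ be the capacity and $F_k$ the best exponent of $\E|X-\hat X|^\rho$ with $k$ levels of protection, where $k=\infty$ stands for unrestricted policies. Theorem~\ref{thm:gap} states that, uniformly in $\epsilon$, $\rho$ and $k$,
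\begin{equation}\label{eq:intro}
C-F_k/\rho\;\asymp\;(1-2\epsilon)\,\xi_*\,\ell_k .
\end{equation}
Here $\xi_*$ is the fraction of additional flips that has probability $e^{-N\rho C}$, and $\ell_k$ is a $k$-fold iterated logarithm of $1/(\epsilon+\xi_*)$, with $\ell_\infty=1$. For the MSE at low noise, the optimal exponent is
\[
2\ln2-\frac{\kappa(\epsilon)}{\ln(1/\epsilon)},\qquad 8\ln2-o(1)\le\kappa(\epsilon)\le28+o(1),
\]
whereas $\kappa(\epsilon)$ is unbounded for separation, for any fixed number of levels, and for parity queries (Theorem~\ref{thm:low}). None of this requires knowing the reliability function of the BSC. The same tools describe the rate region of bit-wise UEP with any number of levels (Theorem~\ref{thm:bc}). We do not determine the exact exponent at a fixed $\epsilon$, which remains open.

Section~\ref{sec:problem} formulates the problem and Section~\ref{sec:review} reviews the known bounds. Section~\ref{sec:super} presents the policy, the converse and the main theorems. Section~\ref{sec:compare} compares the classes of policies, and Section~\ref{sec:future} lists open problems. Proofs are given in the Appendices.

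\subsection{Notations}
Logarithms are natural, and $\ln^{(k)}$ is the $k$-fold iterated logarithm. The binary entropy is $H(p)$, its inverse on $[0,1/2]$ is $H^{-1}$, and $\bar H(p)=H(\min\{p,1/2\})$. The binary divergence is $D(p\|q)$, the Hamming distance is $d(\cdot,\cdot)$, and $p*q=p(1-q)+(1-p)q$. We write
\[
C=\ln2-H(\epsilon),\quad v=1-2\epsilon,\quad \Lambda=\ln\frac1\epsilon,\quad L(p)=H'(p)=\ln\frac{1-p}{p},\quad g(p)=1+\ln\frac1{2p}.
\]
The \emph{excess noise} $\xi(E)$ is the number $y\in[0,1/2-\epsilon]$ with $D(\epsilon+y\|\epsilon)=E$. If $E>D(1/2\|\epsilon)$, we set $\xi(E)=1/2-\epsilon$. For a given $\rho>0$,
\[
\xi_*=\xi(\rho C),\qquad \ell_1=g(\epsilon+\xi_*),\qquad \ell_{k+1}=1+\ln\ell_k,\qquad \ell_\infty=1 .
\]
The sequence $\ell_k$ is nonincreasing and tends to $1$.

\section{Problem Statement: Non-Adaptive Querying for Estimation of a Target Variable}\label{sec:problem}

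\subsection{Non-Adaptive Policies and Their Error Exponent}
A non-adaptive policy consists of a measurable map $\bz:[0,1]\to\{0,1\}^N$ and an estimator $\hat X(\bY)$. The $i$-th query is the set $Q_i=\{x:z_i(x)=1\}$. The player observes $\bY=\bz(X)\oplus\bn$, where $\bn$ has i.i.d.\ Bernoulli($\epsilon$) entries. Randomization cannot lower the expected error, so we take policies to be deterministic. The optimal exponent is
\[
F_\infty=\limsup_{N\to\infty}-\frac1N\ln\inf_{\bz,\hat X}\E|X-\hat X|^\rho .
\]
The MSE is the case $\rho=2$. A \emph{prefix} is an integer $\lfloor2^bX\rfloor$, and its rate is $b\ln2/N$.

\subsection{Policies with $k$ Levels of Protection}
A $k$-level policy fixes integers $0=b_0\le b_1\le\dots\le b_k$ and forms the partial message $M_j$ from the bits $b_{j-1}+1,\dots,b_j$ of $X$. The answers are an \emph{arbitrary} function of $(M_1,\dots,M_k)$, and the decoder is arbitrary too. Let $\cE_j$ be the event that $M_j$ is the first partial message decoded wrongly. The midpoint of the decoded interval satisfies
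\begin{equation}\label{eq:risk}
\E|X-\hat X|^\rho\le\cR:=\sum_{j=1}^k2^{-\rho b_{j-1}}\Pr(\cE_j)+2^{-\rho b_k}.
\end{equation}
The risk $\cR$ regards all errors within one level as equally bad. It is the natural measure when the labels within a level are assigned at random, as in random coding. We define
\[
F_k=\limsup_{N\to\infty}-\frac1N\ln\inf\cR ,
\]
where the infimum is over all $k$-level policies. Thus $F_1$ is the exponent of separation with the best possible channel code, $F_2$ is the best exponent under the criterion used in~\cite{CSZH}, and $F_1\le F_2\le\dots\le F_\infty$. We study the gaps
\[
G_k=C-F_k/\rho,\qquad k\in\{1,2,\dots,\infty\}.
\]
All our lower bounds on exponents, except Proposition~\ref{prop:explicit}, also hold with $\liminf$ in place of $\limsup$.

\section{Review of Known Bounds and Related Work}\label{sec:review}

\subsection{Separation and the Channel-Coding Converse}
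Let $E(R)$ be the reliability function of the BSC. Merhav~\cite{Mer} proved that
\begin{equation}\label{eq:merhav}
\sup_R\min\{\rho R,E(R)\}\le F_\infty\le E_0(\rho):=\rho\ln2-(1+\rho)\ln\big(\epsilon^{\frac1{1+\rho}}+(1-\epsilon)^{\frac1{1+\rho}}\big),
\end{equation}
together with the bound $F_\infty\le E(0)$, which is inactive at low noise. For the MSE and $\epsilon\to0$, these bounds and the expurgated exponent~\cite{Gal} give
\[
(3-o(1))\,\epsilon^{1/3}\le2\ln2-F_\infty\le(8\ln2+o(1))\frac{\ln\Lambda}{\Lambda}.
\]
The two sides are exponentially far apart in $\Lambda$. The two-level MSE exponent in~\cite{CSZH} is at most $\frac23E_0(1)$, which separation already achieves. The resolution limits in~\cite{ZH} concern a single accuracy threshold, for which all bits matter equally.

\subsection{Unequal Error Protection}
Superposition coding is due to Cover~\cite{Cov} and Bergmans~\cite{Ber}. Error exponents of bit-wise UEP were studied in~\cite{BNZ}, and were characterized for variable-length codes with feedback in~\cite{NGZC}. In the minimum-distance setting, Bassalygo \emph{et al.}~\cite{BZZPP} bounded the rates of two-level codes, Katsman~\cite{Kat} showed that nonlinear UEP codes can outperform linear ones, and Yao \emph{et al.}~\cite{Yao} gave multi-level bounds of Gilbert--Varshamov type.

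Our proofs use classical tools: superposition, the blowing-up lemma~\cite{AGK} with a Hoeffding-type bound~\cite{Hoe}, and Mrs.~Gerber's lemma~\cite{WZ}. The idea of treating atypical noise as a second receiver appears in the converse of Kochman, Ordentlich and Polyanskiy~\cite{KOP}. The use of padded balls at many scales was suggested by the Ramsey partitions of Mendel and Naor~\cite{MN}.

\section{Non-Adaptive Block Querying Based on Multi-Level Superposition Coding}\label{sec:super}

We first explain where the gain comes from. At low noise, the leading bits must survive about $\xi_*N$ flips. Surrounding a single codeword by a guard zone of that width costs about $\xi_*\ln(1/\xi_*)$ in rate. Surrounding a Hamming ball of radius $pN$ costs only $\xi_*L(p)$. So we pack all the codewords that share their leading bits into a ball, and guard the ball. Errors inside the ball are less harmful, so the smaller balls inside it need narrower guard zones. With enough levels, the costs form a convergent series and the logarithm disappears.

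\subsection{Encoding of Multi-Level Superposition Codes}
Choose $1/2=p_0\ge p_1\ge\dots\ge p_k=\epsilon$, and choose $\beta_j\in[0,1/2]$ with $p_j*\beta_j=p_{j-1}$. Grow a tree of depth $k$ whose nodes carry words of length $N$. The root carries the zero word. A node at depth $j$ carries the word of its parent plus an independent word with i.i.d.\ Bernoulli($\beta_j$) entries. The tree is then pruned as described in Appendix~\ref{app:ach}. The messages $M_1,\dots,M_k$ select a path, and the word at its leaf is the vector of answers. The received word lies at a typical distance $Np_j$ from the ancestor at depth $j$.

\subsection{Decoding and the Analysis of Error Exponents}
The decoder starts at the root and moves, at each depth, to the child whose word is nearest to $\bY$.

\begin{lem}\label{lem:ach}{\it
Let $\xi_1,\dots,\xi_k\in[0,1/2-\epsilon]$ and
\begin{equation}\label{eq:rates}
0\le R_j\le\max\{0,\;H(p_{j-1})-\bar H(p_j+2\xi_j)\}.
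\end{equation}
There are $k$-level policies with $(b_j-b_{j-1})\ln2/N\to R_j$ and $\Pr(\cE_j)\le e^{-ND(\epsilon+\xi_j\|\epsilon)}$ for all large $N$. The levels with $R_j=0$ can be taken empty.}
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:ach}.\end{IEEEproof}

The levels from $j$ onward carry a total rate of at most $H(p_{j-1})-H(\epsilon)$. This tells us how much protection level $j$ needs.

\begin{lem}\label{lem:sum}{\it
With $\xi_j=\xi\big(\rho[H(p_{j-1})-H(\epsilon)]\big)$,
\begin{equation}\label{eq:sum}
G_k\le\sum_{j=1}^k\big[\bar H(p_j+2\xi_j)-H(p_j)\big].
\end{equation}
The $j$-th term is at most $2\xi_jL(p_j)$.}
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:ach}.\end{IEEEproof}

\subsection{A Converse for All Policies}
For $1/2\ge q_1\ge\dots\ge q_m\ge0$, let $\cB(q_1,\dots,q_m)$ be the set of nonnegative $(R_1,\dots,R_m)$ such that
\begin{equation}\label{eq:bc}
R_j\le H(\alpha_{j-1}*q_j)-H(\alpha_j*q_j),\qquad j=1,\dots,m,
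\end{equation}
for some $1/2=\alpha_0\ge\alpha_1\ge\dots\ge\alpha_m=0$. This is the capacity region of the binary symmetric broadcast channel with crossover probabilities $q_j$. A prefix that is received very reliably can also be decoded through a noisier channel, which leads to the following bound.

\begin{lem}\label{lem:conv}{\it
Consider a sequence of policies and nested prefixes $U_1,\dots,U_m$ whose rates tend to $r_1\le\dots\le r_m$, and put $r_0=0$. Suppose that some estimates satisfy $\Pr(|\hat U_j-U_j|>1)\le e^{-NE_j+o(N)}$ with $E_j>0$. Let $y_1\ge\dots\ge y_m\ge0$ with $y_j\le\xi(E_j)$. Then $(r_j-r_{j-1})_{j\le m}\in\cB(\epsilon+y_1,\dots,\epsilon+y_m)$. If $y_m=0$, then with $\pi_j=H^{-1}(\ln2-r_j)$,
\begin{equation}\label{eq:conv}
C-r_m\ge\frac1v\sum_{j=1}^{m-1}(y_j-y_{j+1})(1-2\pi_j)L(\pi_j).
\end{equation}}
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:conv}.\end{IEEEproof}

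Lemma~\ref{lem:ach} pays for the excess noise $2\xi_j$ at each level, while Lemma~\ref{lem:conv} charges only for the increments. The two are comparable once levels with similar excess noise are merged. This gives a description of bit-wise UEP that does not degrade with the number of levels.

\begin{thm}\label{thm:bc}{\it
Let $1/2-\epsilon>\xi_1\ge\dots\ge\xi_k>0$. Call $(R_1,\dots,R_k)$ achievable if some $k$-level policies have these limiting rates and satisfy $\Pr(\cE_j)\le e^{-ND(\epsilon+\xi_j\|\epsilon)+o(N)}$ for all $j$.
\begin{enumerate}
\item Every achievable vector lies in $\cB(\epsilon+\xi_1,\dots,\epsilon+\xi_k)$.
\item Let $R_1>0$ and $K=8\sqrt{C/R_1}$, and suppose that $\epsilon+K\xi_1\le1/2$. If $(R_1,\dots,R_k)\in\cB(\epsilon+K\xi_1,\dots,\epsilon+K\xi_k)$, then it is achievable.
\end{enumerate}}
\end{thm}
\begin{IEEEproof}Appendix~\ref{app:bc}.\end{IEEEproof}

\subsection{The Gap to the Shannon Limit}
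Our main result determines the gap for all values of the parameters.

\begin{thm}\label{thm:gap}{\it
For every $\epsilon\in(0,1/2)$, every $\rho>0$ and every $k\in\{1,2,\dots,\infty\}$,
\[
\tfrac1{240}\,v\,\xi_*\ell_k\;\le\;G_k\;\le\;162\,v\,\xi_*\ell_k .
\]
If $\ell_k\ge20$, then also $G_k\ge\xi_*(\ell_k-2\ln\ell_k-2)$.}
\end{thm}
\begin{IEEEproof}Appendix~\ref{app:gap}.\end{IEEEproof}

So the factor by which the best $k$-level policy misses the optimal gap is of order $\ell_k$. For fixed $\epsilon$ and $\rho\to0$ the gap is of order $\sqrt\rho$, whereas \eqref{eq:merhav} gives a lower bound of order $\rho$ only.

At low noise the constants are much closer. We say that a policy uses \emph{parity queries} if $\bz(X)$ is an affine function over $\mathbb F_2$ of finitely many bits of $X$. This class includes the repetition policies of~\cite{Var} and all linear UEP codes. Let $F_{\sf par}$ be defined like $F_\infty$, with the infimum restricted to this class.

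\begin{thm}\label{thm:low}{\it
Fix $\rho>0$ and a finite $k$. As $\epsilon\to0$,
\begin{align}
(2\ln2-o(1))\frac{\rho^2}{\Lambda}&\le\rho\ln2-F_\infty\le(7+o(1))\frac{\rho^2}{\Lambda},\label{eq:lowall}\\
(\ln2-o(1))\frac{\rho^2\ln^{(k)}\Lambda}{\Lambda}&\le\rho\ln2-F_k\le(2\ln2+o(1))\frac{\rho^2\ln^{(k)}\Lambda}{\Lambda},\label{eq:lowk}\\
\Big(\frac{\ln2}4-o(1)\Big)\frac{\rho^2\ln\Lambda}{\Lambda}&\le\rho\ln2-F_{\sf par}.\label{eq:lowpar}
\end{align}}
\end{thm}
\begin{IEEEproof}Appendix~\ref{app:low}.\end{IEEEproof}

For $k=1$, the factor of two in~\eqref{eq:lowk} is the familiar one between the Hamming and Gilbert--Varshamov bounds. Thus UEP does better than separation would do even with codes that met the Hamming bound.

The estimates in Theorem~\ref{thm:low} separate $F_\infty$ from $F_1$ only when $\Lambda$ is very large. A direct argument gives an explicit range.

\begin{prop}\label{prop:explicit}{\it
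For the MSE and every $\epsilon\le10^{-11}$, we have $F_2>F_1$.}
\end{prop}
\begin{IEEEproof}Appendix~\ref{app:explicit}.\end{IEEEproof}

\begin{rem}
For a target uniform on $[0,1]^d$ and the MSE, Theorem~\ref{thm:gap} and \eqref{eq:lowall}--\eqref{eq:lowpar} hold with $\rho=2/d$. In the proofs, one interleaves the bits of the coordinates and uses the $3^d$ neighboring cubes in place of the three neighboring intervals.
\end{rem}

\section{Comparison Between the Classes of Querying Policies}\label{sec:allcompare}\label{sec:compare}
Table~\ref{tab} summarizes the MSE results at low noise. Every added level improves the order of the shortfall, which answers the question raised in~\cite{CSZH}. Let $\ln^*\Lambda$ be the number of logarithms needed to bring $\Lambda$ below $1$. Then $\ell_k$ stays bounded exactly when $k\ge\ln^*\Lambda-O(1)$. By Theorem~\ref{thm:gap}, this number of levels is necessary and sufficient for the optimal order. By~\eqref{eq:lowpar}, the construction has to be nonlinear.

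\begin{table}[h]
\caption{Shortfall $2\ln2-F$ of the MSE exponent as $\epsilon\to0$, with $\Lambda=\ln(1/\epsilon)$}\label{tab}
\centering
\begin{tabular}{|l|l|l|}\hline
{\bf Class of policies}&{\bf Shortfall}&{\bf Constant}\\\hline
Parity queries, any number of levels&at least of order $(\ln\Lambda)/\Lambda$&at least $\ln2$\\\hline
Separation with the best channel code&$(\ln\Lambda)/\Lambda$&between $4\ln2$ and $8\ln2$\\\hline
Two levels&$(\ln\ln\Lambda)/\Lambda$&between $4\ln2$ and $8\ln2$\\\hline
$k$ levels&$(\ln^{(k)}\Lambda)/\Lambda$&between $4\ln2$ and $8\ln2$\\\hline
All non-adaptive policies&$1/\Lambda$&between $8\ln2$ and $28$\\\hline
\end{tabular}
\end{table}

\section{Future Directions}\label{sec:future}
We have determined, up to an absolute constant factor, how far the best non-adaptive policy stays from the Shannon limit and how much each level of protection contributes. Three problems remain.

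The first is the exact exponent. Theorem~\ref{thm:gap} says little when the gap is comparable to $C$, as it is for the MSE at moderate and high noise. We do not know the largest $\epsilon$ at which UEP beats separation. The second is the constant in~\eqref{eq:lowall}, and whether the factor of two in~\eqref{eq:lowk} can be removed for $k\ge2$ without improving the bounds for ordinary codes. The third is computational: our codes are random and take exponential time to decode, and by~\eqref{eq:lowpar} an efficient replacement cannot be linear.

\appendices

\section{Elementary Estimates}\label{app:facts}
The function $\ln2-H(\frac{1-w}2)=\sum_{i\ge1}\frac{w^{2i}}{2i(2i-1)}$ has positive coefficients that sum to $\ln2$. Therefore
\begin{equation}\label{eq:f1}
\tfrac12(1-2p)^2\le\ln2-H(p)\le(1-2p)^2\ln2,\qquad \ln2-H(\alpha*\epsilon)\le(1-2\alpha)^2C .
\end{equation}
On $[0,1/2-\epsilon]$, the function $y\mapsto D(\epsilon+y\|\epsilon)$ is convex, vanishes to second order at $0$, and has a nonincreasing second derivative. Hence, for $0\le\theta\le1$,
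\begin{equation}\label{eq:f2}
\xi(\theta E)\ge\theta\,\xi(E),\qquad\text{and}\qquad \xi(\theta E)\le\sqrt\theta\,\xi(E)\ \text{ if }E\le D(1/2\|\epsilon).
\end{equation}
For $0<p\le1/2$ we have
\begin{equation}\label{eq:f3}
2(1-2p)\le L(p)\le2(1-2p)g(p),\qquad (1-2p)L(p)\ge\ln\frac1p-1,\qquad p\le H(p)\le p\ln\frac ep\le\sqrt{2p}.
\end{equation}
For the upper bound on $L$, put $w=1-2p$. Then $L=\ln(1+w)-\ln(1-w)$, where $\ln(1+w)\le w$ and $-\ln(1-w)\le wg(p)$. For the second inequality, $\ln\frac1p-wL=2p\ln\frac1p+w\ln\frac1{1-p}\le\frac2e+\frac14<1$. The others are standard.

\section{Proofs of Lemmas~\ref{lem:ach} and~\ref{lem:sum}: Error Exponents of Multi-Level Superposition Coding}\label{app:ach}
We first prove Lemma~\ref{lem:ach}. By a diagonal argument, we may assume that each positive $R_j$ satisfies~\eqref{eq:rates} strictly. Choose $\eta>0$ such that, for each such $j$,
\[
w_j:=p_j+2\xi_j+3\eta<\tfrac12,\qquad R_j+\eta<H(p_{j-1})-H(w_j).
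\]
Give each node at depth $j-1$ one child if $R_j=0$. Otherwise give it $2^{m_j+1}$ children, where $m_j=\lfloor NR_j/\ln2\rfloor$.

\emph{Typical outputs are decoded with a margin.} Fix a leaf, let $\bu_0,\dots,\bu_k$ be the words on its path, and let $\bY=\bu_k\oplus\bn$. Let $\cG_j$ be the set of words $\mathbf y$ such that
\[
d(\mathbf y,\bu')>d(\mathbf y,\bu_j)+2N(\xi_j+\eta)\quad\text{for the word $\bu'$ of every sibling of the node at depth $j$.}
\]
We claim that $\Pr(\bY\in\cG_j)\to1$, averaged over the tree and the noise. This is trivial if $R_j=0$, so let $R_j>0$.

For every $i$, the word $\bY\oplus\bu_i$ is i.i.d.\ Bernoulli($p_i$). So two events have probability tending to one. The first is $d(\bY,\bu_j)\le N(p_j+\eta)$. The second is that $\mathbf s=\bY\oplus\bu_{j-1}$ takes a value whose probability is at most $e^{-N(H(p_{j-1})-\eta)}$.

For a sibling, $\bY\oplus\bu'=\mathbf s\oplus\mathbf b$, where $\mathbf b$ is independent of $\mathbf s$. Given $\mathbf b$, at most $e^{NH(w_j)}$ values of $\mathbf s$ make $d(\bY,\bu')\le Nw_j$. Hence the probability that the second event holds and some sibling is this close is at most
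\[
2e^{NR_j}e^{NH(w_j)}e^{-N(H(p_{j-1})-\eta)}\to0 .
\]
This proves the claim.

\emph{Pruning.} Call a leaf good if, for the given tree, $\Pr(\bY\in\cG_j)\ge1/2$ for all $j$. By Markov's inequality, some tree has only a fraction $o(1)$ of bad leaves. Call an inner node good if at least half of its children are good. The fraction of bad nodes at most doubles from one depth to the one above, so the root is good for large $N$. Starting from the root, keep $2^{m_j}$ good children of every kept node at depth $j-1$, or the only child if $R_j=0$. The result is a $k$-level policy with the required rates, and all its leaves are good.

\emph{Blowing up.} Fix a kept leaf and let $f=d(\bY,\cG_j)$. If $f\le N(\xi_j+\eta)$, then $\bu_j$ is strictly nearer to $\bY$ than every sibling, so $\cE_j$ does not occur.

The variable $f$ is a $1$-Lipschitz function of $\bn$. Its Doob martingale therefore has increments $c_i(n_i-\epsilon)$, where $c_i\in[-1,1]$ depends only on $n_1,\dots,n_{i-1}$. In particular its variance is at most $N/4$. Since $\Pr(f=0)\ge1/2$, this gives $\E f\le\sqrt N\le N\eta$ for large $N$.

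All central moments of $n_i$ are nonnegative because $\epsilon\le1/2$. Hence $\E e^{\lambda c(n_i-\epsilon)}\le\E e^{\lambda(n_i-\epsilon)}$ for $\lambda\ge0$ and $|c|\le1$. So $f-\E f$ obeys the Chernoff bound of the binomial distribution, and
\[
\Pr(\cE_j)\le\Pr(f-\E f\ge N\xi_j)\le e^{-ND(\epsilon+\xi_j\|\epsilon)} .
\]

We now prove Lemma~\ref{lem:sum}. Take equality in the upper bound of~\eqref{eq:rates} and put $R=\sum_jR_j$. Then $C-R$ is at most the right-hand side of~\eqref{eq:sum}. If $\xi_j=1/2-\epsilon$, then $R_j=0$ and level $j$ is empty. Otherwise
\[
D(\epsilon+\xi_j\|\epsilon)=\rho[H(p_{j-1})-H(\epsilon)]\ge\rho(R_j+\dots+R_k).
\]
So every term in~\eqref{eq:risk} has exponent at least $\rho R$, and $F_k\ge\rho R$. The last assertion of the lemma follows from the concavity of $\bar H$.

\section{Proof of Lemma~\ref{lem:conv}: The Converse}\label{app:conv}
Fix $\eta\in(0,1)$ and put $q_j=\epsilon+(1-\eta)y_j$. Then $q_j<1/2$ and $D(q_j\|\epsilon)<E_j$. Let $\bY^j$ be the output when $\bz(X)$ is sent through BSC($q_j$). The likelihood ratio of Bernoulli($q_j$) noise to Bernoulli($\epsilon$) noise is $e^{ND(q_j\|\epsilon)+o(N)}$ with probability tending to one under the former. So the estimate $\hat U_j$, applied to $\bY^j$, is within $1$ of $U_j$ with probability tending to one. Fano's inequality gives $I(U_j;\bY^j)\ge Nr_j-o(N)$. Since $H(U_{j-1})=Nr_{j-1}+o(N)$, with $U_0$ constant,
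\begin{equation}\label{eq:fano}
H(\bY^j|U_{j-1})-H(\bY^j|U_j)\ge N(r_j-r_{j-1})-o(N).
\end{equation}

Define $\alpha_j\in[0,1/2]$ by $H(\bY^j|U_j)=NH(\alpha_j*q_j)$, and put $\alpha_0=1/2$. Mrs.~Gerber's lemma~\cite{WZ} states the following: if $H(\mathbf W|U)=NH(p)$ for a binary $N$-vector $\mathbf W$, and $\mathbf W'$ is obtained by sending $\mathbf W$ through BSC($\beta$), then $H(\mathbf W'|U)\ge NH(p*\beta)$.

For $j\ge2$, write $H(\bY^j|U_{j-1})=NH(\alpha'*q_j)$. Since BSC($q_{j-1}$) is BSC($q_j$) followed by another BSC, the lemma gives $\alpha'\le\alpha_{j-1}$. Conditioning reduces entropy, so $\alpha_j\le\alpha'$. Thus \eqref{eq:fano} implies~\eqref{eq:bc} for $R_j=r_j-r_{j-1}$, up to $o(1)$. For $j=1$ this follows from $H(\bY^1)\le N\ln2$. Replacing $\alpha_m$ by $0$ only weakens the last inequality. Let $N\to\infty$ and then $\eta\to0$, along subsequences on which the $\alpha_j$ converge. This proves the first claim.

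Now let $q_j=\epsilon+y_j$ and $q_m=\epsilon$. Put $a_j=H(\alpha_j*q_j)-H(\alpha_j*q_{j+1})\ge0$. Summing all the inequalities~\eqref{eq:bc} gives $C-r_m\ge\sum_{j<m}a_j$. Summing the first $j$ of them gives $r_j\le\ln2-H(\alpha_j*q_j)$, that is, $\alpha_j*q_j\le\pi_j$. By concavity,
\[
a_j\ge(1-2\alpha_j)(y_j-y_{j+1})L(\pi_j).
\]
Finally, $(1-2\alpha_j)v\ge1-2(\alpha_j*q_j)\ge1-2\pi_j$. This proves~\eqref{eq:conv}.

\section{Proof of Theorem~\ref{thm:bc}: Unequal Error Protection and Broadcasting}\label{app:bc}
The first part is Lemma~\ref{lem:conv}. For the second, let $\alpha_j$ satisfy~\eqref{eq:bc} with $q_j=\epsilon+K\xi_j$. By~\eqref{eq:f1}, $R_1\le(1-2\alpha_1)^2C$. So $1-2\alpha_j\ge8/K$ for all $j\ge1$.

Round each $\xi_j$ up to the nearest number of the form $2^{-i}\xi_1$, and merge the levels with the same rounded value. This gives $m$ groups with values $\zeta_1>\dots>\zeta_m$, where $\zeta_{s+1}\le\zeta_s/2$. Let $\tilde R_s$ be the total rate of group $s$ and $\tilde\alpha_s$ the last $\alpha_j$ in it, with $\tilde\alpha_0=1/2$. Put $\tilde q_s=\epsilon+K\zeta_s/2$ and $\tilde q_{m+1}=\epsilon$.

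For $j$ in group $s$ we have $\tilde q_s\le q_j$. The right-hand side of~\eqref{eq:bc} is nonincreasing in $q_j$, by data processing. Therefore
\[
\tilde R_s\le H(\tilde\alpha_{s-1}*\tilde q_s)-H(\tilde\alpha_s*\tilde q_s).
\]
Put $p_s=\tilde\alpha_s*\tilde q_{s+1}$. This sequence is nonincreasing, with $p_0=1/2$ and $p_m=\epsilon$. Moreover,
\[
\tilde\alpha_s*\tilde q_s-p_s=(1-2\tilde\alpha_s)(\tilde q_s-\tilde q_{s+1})\ge\frac8K\cdot\frac{K\zeta_s}4=2\zeta_s .
\]
So $\tilde R_s\le H(p_{s-1})-\bar H(p_s+2\zeta_s)$, and Lemma~\ref{lem:ach} applies to the merged levels. Splitting each merged message into its parts completes the proof, since $\zeta_s\ge\xi_j$ for $j$ in group $s$.

\section{Proof of Theorem~\ref{thm:gap}: The Gap to the Shannon Limit}\label{app:gap}

\subsection{Upper bound}
If $\rho C\ge D(1/2\|\epsilon)$, then $\xi_*=v/2$ and $G_k\le C\le2v\xi_*$ by~\eqref{eq:f1}. So assume that $\rho C<D(1/2\|\epsilon)$.

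Let $k^*$ be the first index with $\ell_{k^*}\le3$. We prove that $G_k\le54v\xi_*\ell_k$ for $k\le k^*$. This suffices, because for larger $k$ we have $G_k\le G_{k^*}$ and $\ell_{k^*}\le3\ell_k$. For $k\le k^*$, the numbers $\ell_1,\dots,\ell_{k-1}$ exceed $3$. Since $e^{\ell-1}\ge2\ell$ for $\ell\ge3$, each is at least twice the next, and so $\sum_{i<k}1/\ell_i\le2/3$.

Put $\theta_0=1$. For $1\le j<k$, put $\theta_j=\ell_{k-j}^{-2}$ and define $p_j$ by $H(p_j)=H(\epsilon)+\theta_j^2C$. In Lemma~\ref{lem:sum} we then have $\xi_j\le\theta_{j-1}\xi_*$, by~\eqref{eq:f2}. For $j<k$,
\[
g(p_j)\le6+4\ln(1/\theta_j)\le8\ell_{k-j+1}.
\]
Indeed, the first inequality is trivial if $\epsilon\ge1/4$. Otherwise $C\ge1/8$, and $\sqrt{2p_j}\ge H(p_j)\ge\theta_j^2/8$.

By~\eqref{eq:f3}, the $j$-th term of~\eqref{eq:sum} for $j<k$ is at most $32v\xi_*\theta_{j-1}\ell_{k-j+1}$. This equals $32v\xi_*\ell_k$ for $j=1$, and $32v\xi_*/\ell_{k-j+1}$ for $j\ge2$.

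For the last term, write $\theta=\theta_{k-1}$. Concavity, \eqref{eq:f3} and the bound $g(\epsilon+s\xi_*)\le\ell_1+\ln(1/s)$ show that it is at most
\[
2\big[H(\epsilon+\theta\xi_*)-H(\epsilon)\big]\le4v\xi_*\int_0^\theta\Big(\ell_1+\ln\frac1s\Big)ds=4v\xi_*\theta\Big(\ell_1+1+\ln\frac1\theta\Big).
\]
This is at most $8v\xi_*\ell_1$ if $k=1$, and at most $12v\xi_*/\ell_1$ if $k\ge2$. The total is at most $v\xi_*(32\ell_k+64/3)\le54v\xi_*\ell_k$.

\subsection{Lower bound for all policies}
Let $0<R<R'<F_\infty/\rho$. Along a subsequence, some policies have $\E|X-\hat X|^\rho\le e^{-N\rho R'}$. Estimate the prefix $\lfloor2^bX\rfloor$ by $\lfloor2^b\hat X\rfloor$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\text{a prefix of rate $r\le R$ satisfies the hypothesis of Lemma~\ref{lem:conv} with $E=\rho(R'-r)>\rho(R-r)$.}
\end{equation}
In particular $R\le C$. Suppose that $R\ge C/2$. Apply~\eqref{eq:conv} with $m=2$, $r_1=R/2$, $r_2=R$ and $y_1=\xi(\rho R/2)$. We have $y_1\ge\xi_*/4$ by~\eqref{eq:f2}, and $(1-2\pi_1)^2\ge r_1/\ln2\ge v^2/(8\ln2)$ by~\eqref{eq:f1}. With~\eqref{eq:f3}, this gives
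\[
C-R\ge\frac{v\xi_*}{16\ln2}\ge\frac{v\xi_*}{12}.
\]
If instead $F_\infty/\rho\le C/2$, then $G_\infty\ge C/2\ge v^2/4\ge v\xi_*/2$. Hence $G_k\ge G_\infty\ge v\xi_*/12$ in all cases. This proves the lower bound whenever $\ell_k<20$.

\subsection{Lower bound for $k$ levels}
Let $\ell_k\ge20$ and put $\mu(\ell)=\ell-2\ln\ell$. We show that $G_k\ge\xi_*(\mu(\ell_k)-2)$, which is at least $\xi_*\ell_k/2$.

Suppose not. Choose $R<R'<F_k/\rho$ with $A:=(C-R)/\xi_*<\mu(\ell_k)-2$. Put $q=\epsilon+\xi_*=\frac12e^{1-\ell_1}$. By~\eqref{eq:f3} and $\ell_1\ge\ell_k\ge20$,
\begin{equation}\label{eq:eta}
\eta:=\ln2-R=H(\epsilon)+A\xi_*\le3q\ell_1\le\tfrac12\ell_1^2e^{-\ell_1}.
\end{equation}
Along a subsequence, some $k$-level policies have $\cR\le e^{-N\rho R'}$, and hence $b_k\ln2\ge NR'$. Let $U_j$ be the prefix of length $\min\{b_j,\lfloor NR/\ln2\rfloor\}$. Pass to a further subsequence on which its rate tends to a limit $r_j$. Put $t_j=R-r_j$, so that $t_0=R$ and $t_k=0$, and put $\pi_j=H^{-1}(\ln2-r_j)$. We use two facts.

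(i) \emph{If $t_{j-1}>0$, then $\ln(1/\pi_j)\le1+AC/t_{j-1}$.} By~\eqref{eq:risk}, $U_j$ is decoded wrongly with probability at most $2^{\rho b_{j-1}}\cR$, whose exponent exceeds $\rho t_{j-1}$. Taking the last such $j$ shows that the prefix of rate $R$ has a positive exponent. Apply~\eqref{eq:conv} to $U_j$ and this prefix, with $y_1=\xi(\rho t_{j-1})\ge\xi_*t_{j-1}/C$. By~\eqref{eq:f3}, we get $A\ge(t_{j-1}/C)(\ln(1/\pi_j)-1)$.

(ii) \emph{If $\ln(1/\pi_j)\le\mu(\ell)$ with $20\le\ell\le\ell_1$, then $t_j\ge\frac12\ell^2e^{-\ell}$.} Indeed, $\pi_j\ge\ell^2e^{-\ell}\ge2\eta$ by~\eqref{eq:eta}, while $\pi_j\le H(\pi_j)=\eta+t_j$.

We prove by induction that $\ln(1/\pi_j)\le\mu(\ell_{k-j+1})$ for $j=1,\dots,k$. For $j=1$, \eqref{eq:eta} gives $A(C-R)/R\le\ell_1\eta/R<1$. So by (i), $\ln(1/\pi_1)\le A+2\le\mu(\ell_k)$.

Suppose that the claim holds for some $j<k$. Write $\ell=\ell_{k-j+1}$ and $\ell'=\ell_{k-j}=e^{\ell-1}$. By (ii), (i) and $A\le\ell$,
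\[
\ln\frac1{\pi_{j+1}}\le1+\frac{2e^{\ell}\ln2}{\ell}\le1+\frac{\ell'}5\le\mu(\ell').
\]
This completes the induction. For $j=k$, fact (ii) now gives $t_k>0$, a contradiction.

\section{Proof of Theorem~\ref{thm:low}: The Low-Noise Regime}\label{app:low}
Uniformly for bounded $E\ge1/\Lambda$, we have $\xi(E)=(1+o(1))E/\Lambda$. This holds because $D(\epsilon+y\|\epsilon)=y(\Lambda+O(\ln\Lambda))$ for $\Lambda^{-3}\le y\le1/4$. In particular $\xi_*\sim\rho\ln2/\Lambda$, and $\ell_k\sim\ln^{(k)}\Lambda$ for fixed $k$. Also $\rho\ln2-F_k=\rho G_k+o(1/\Lambda)$.

\emph{Upper bound in~\eqref{eq:lowall}.} Put $a_0=1/2$ and $a_j=20^{-2^{j-1}}$ for $j\ge1$. Apply Lemma~\ref{lem:sum} with $p_j=\max\{a_j,\epsilon\}$, stopping at the first $k$ with $a_k\le\epsilon$. This gives
\[
G_\infty\le\sum_{j\ge1}2\,\xi(\rho H(a_{j-1}))\,L(a_j).
\]
By~\eqref{eq:f2}, $\Lambda$ times the $j$-th term is at most a constant times $\sqrt{H(a_{j-1})}\,L(a_j)$, which is summable. By dominated convergence,
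\[
\limsup_{\epsilon\to0}\Lambda G_\infty\le2\rho\sum_{j\ge1}H(a_{j-1})L(a_j).
\]
The first four terms of the sum are below $2.041$, $1.190$, $0.210$ and $0.002$, and the rest add less than $10^{-6}$. So the right-hand side is less than $7\rho$.

\emph{Lower bound in~\eqref{eq:lowall}.} Take $R=F_\infty/\rho-\Lambda^{-2}$, which tends to $\ln2$. Fix $m$. By~\eqref{eq:markov}, we may apply~\eqref{eq:conv} with $r_j=jR/m$ and $y_j=\xi(\rho(R-r_j))$. Then $\Lambda(y_j-y_{j+1})\to\rho\ln2/m$ and $\pi_j\to H^{-1}((1-j/m)\ln2)$. Let $\epsilon\to0$ and then $m\to\infty$. The Riemann sums of the monotone integrand converge, and
\[
\liminf_{\epsilon\to0}\Lambda G_\infty\ge\rho\int_0^{1/2}(1-2p)L(p)^2\,dp=2\rho\ln2 .
\]
The integral is evaluated from the identity $(1-2p)L^2=\big(p(1-p)L^2+2H\big)'$.

\emph{Proof of~\eqref{eq:lowk}.} The lower bound is the last assertion of Theorem~\ref{thm:gap}. For $k=1$, \eqref{eq:sum} gives $G_1\le H(\epsilon+2\xi_*)=(2+o(1))\xi_*\ln\Lambda$.

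For $k\ge2$, take $p_j=1/(\ell_{k-j}\ell_{k-j+1}^2)$ for $1\le j<k$. Then $L(p_j)\sim\ell_{k-j+1}$ and $H(p_j)\sim1/(\ell_{k-j}\ell_{k-j+1})$. The first term of~\eqref{eq:sum} is at most $(2+o(1))\xi_*\ell_k$. For $1\le j<k$, we have $\xi_{j+1}=O(1/(\Lambda\ell_{k-j}\ell_{k-j+1}))$. The term with index $j+1$ is $O(\xi_{j+1}\ell_{k-j})$; for the last term this follows from $H(\epsilon+2\xi_k)=O(\xi_k\ln\Lambda)$. So all terms after the first are $o(1/\Lambda)$.

\emph{Proof of~\eqref{eq:lowpar}.} Take $R=F_{\sf par}/\rho-\Lambda^{-2}$. We may assume that $R\to\ln2$, since otherwise there is nothing to prove. Let $U$ be the prefix of rate $R/2$, and let $\bY'$ be the output of BSC($q$) with $q=\epsilon+\xi(\rho R/2)$. As in Appendix~\ref{app:conv}, \eqref{eq:markov} and Fano's inequality give
\[
H(\bY'|U)\le N(\ln2-R/2)+o(N),\qquad H(\bz(X)|U)\ge I(X;\bY|U)\ge NR/2-o(N).
\]
Given $U$, the word $\bz(X)$ is uniform on a coset of a fixed subspace, of dimension $\gamma N$ say. So $\gamma\ln2\ge R/2-o(1)$. On an information set of this subspace, $\bY'$ is conditionally uniform. Each other coordinate adds at least $H(q)$ to its entropy. Hence
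\[
\gamma\ln2+(1-\gamma)H(q)\le\ln2-R/2+o(1).
\]
The left-hand side increases with $\gamma$. Substituting $\gamma=R/(2\ln2)\le1/2$ gives
\[
\ln2-R\ge\tfrac12H(q)=(1+o(1))\frac{\rho\ln2}{4}\cdot\frac{\ln\Lambda}{\Lambda}.
\]

\section{Proof of Proposition~\ref{prop:explicit}: A Gain over Every Separation Scheme}\label{app:explicit}
Write $F=F_1$ and $Z=2\sqrt{\epsilon(1-\epsilon)}$. Then $\Lambda>25.3$ and $\ln(1/Z)\ge\Lambda/2-\ln2>11.9$. The expurgated bound~\cite{Gal} states that $E(R)\ge H^{-1}(\ln2-R)\ln(1/Z)$ for $R\le\ln2-H(Z/(1+Z))$. At $R=0.43$ it exceeds $0.073\times11.9>0.86$. So $F\ge0.86$.

Put $B=0.66\ln(1/Z)$. For a small $\alpha>0$, put $\delta=\alpha(L(\epsilon)+2B)/(2\ln2)$.

\emph{First level.} Along a subsequence, there are codes with at least $e^{NF/2-o(N)}$ words and maximal error probability at most $e^{-NF+o(N)}$. Keep $e^{N(F/2-\delta\ln2)+o(N)}$ words that agree in the last $\lfloor\delta N\rfloor$ positions, and delete these positions. The decoder can simulate the deleted outputs, so the error bound is preserved. The shortened words encode $M_1$.

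\emph{Second level.} Take $\lfloor\alpha N\rfloor$ disjoint blocks of $n$ positions each, and place a single one in each block. By the Gilbert--Varshamov bound over an alphabet of size $n$, a large enough constant $n$ gives $e^{\alpha NB+o(N)}$ such words, any two of which differ in at least $99\%$ of the blocks. The blocks fit if $\alpha$ is small. These words encode $M_2$, and the answer vector is the sum of the two words.

\emph{Analysis.} Changing at most $\alpha N$ inputs multiplies the probability of any output by at most $e^{\alpha NL(\epsilon)}$. So $\Pr(\cE_1)\le e^{-N(F-\alpha L(\epsilon))+o(N)}$. The union--Bhattacharyya bound gives
\[
\Pr(\cE_2)\le e^{\alpha NB+o(N)}Z^{1.98\alpha N}=e^{-2\alpha NB+o(N)}.
\]
By the choice of $\delta$, all three terms of~\eqref{eq:risk} are at most $e^{-N(F-\alpha L(\epsilon))+o(N)}$. The policy asks only $(1-\delta)N+O(1)$ questions, so
\[
F_2\ge\frac{F-\alpha L(\epsilon)}{1-\delta}.
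\]
This exceeds $F$ if $F>2\ln2/(1+2B/L(\epsilon))$. Since $L(\epsilon)\le\Lambda$, we have $2B/L(\epsilon)>0.62$, and the threshold is below $0.856<F$.

\end{document}
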